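\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Bc}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Annihilation of immobile particles]{Two-species annihilation of immobile particles:\\ Sharp decay laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

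\begin{document}

\begin{abstract}
Two species of immobile particles are scattered in $\R^d$ as independent Poisson processes, and each pair of unlike particles annihilates at a rate $w$ that depends on its distance. For multipolar rates $w(r)\simeq r^{-s}$, $s>d$, and equal densities, a prediction from chemical physics states that the density decays like $t^{-d/(2s-d)}$, more slowly than the rate equation suggests. We prove this law in every dimension, without logarithmic loss, as a special case of two-sided bounds that are uniform in the mismatch between the two densities. For unequal densities and any non-increasing rate that is integrable at infinity, tunnelling included, we obtain the exact logarithmic asymptotics of the minority density. The decay is slower than in F\"orster's law for independent traps. The proofs follow the discrepancy created by one additional particle, whose range we control by a counting argument.
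\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the reaction $A+B\to\varnothing$ between particles that do not move and react at a distance. This is the standard model for the recombination of defects, or of donors and acceptors, in solids and glasses. Its long-time behavior has been studied by closure approximations, simulations and field theory, but, to our knowledge, not rigorously. We establish the predicted decay and segregation laws for multipolar rates, and we compute the decay of the minority species for general rates.

\subsection{Annihilation at a distance}
Let red and blue particles form independent Poisson processes on $\R^d$ with intensities $a\ge b>0$. A red particle at $x$ and a blue particle at $y$ annihilate each other at rate $w(|x-y|)$. The rates of physical interest are the \emph{multipolar} ones, $w(r)=r^{-s}$ with $s>d$, and the \emph{tunnelling} rate $w(r)=e^{-r}$. Denote by $\rho(t)$ the density of blue particles at time $t$.

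For $a=b$ the rate equation gives $\rho(t)\simeq t^{-1}$. It ignores that a cube of side $\xi$ initially contains an excess of order $\xi^{d/2}$ of one color, which can only react with particles outside. If the survivors form single-colored domains of size $\xi$, one expects $\rho\simeq\xi^{-d/2}$. For multipolar rates such domains are consumed at rate $\rho\,\xi^{d-s}$. Equating this rate with $t^{-1}$ leads to
\begin{equation}\label{eq:xi}
\rho(t)\simeq t^{-\gamma},\qquad \xi(t):=t^{\frac2{2s-d}},\qquad \gamma:=\frac d{2s-d}<1 .
\end{equation}
This prediction is due to Burlatsky, Ovchinnikov and their collaborators, cf.~\cite{BO,OBCGS}. It is supported by the Kirkwood closure and by simulations~\cite{LSKB}, and was derived again by a renormalization group calculation in~\cite{PD}. For $a>b$, the simplest guess treats the red excess as a Poisson field of indestructible traps. This gives the law of F\"orster and of Inokuti and Hirayama~\cite{Fo,IH},
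\begin{equation}\label{eq:forster}
-\log\rho(t)\approx\int_0^\infty(a-b)e^{-h}\,\big|\{x:tw(|x|)>h\}\big|\,dh .
\end{equation}

We prove the following three results, each in every dimension $d\ge1$.
\begin{itemize}
\item \emph{Unequal densities} (Theorem~\ref{th:exact}). For $a>b$ and any positive non-increasing $w$ that is integrable at infinity,
\[-\log\rho(t)=(1+o(1))\int_0^\infty\big(ae^{-h}-be^{h}\big)_+\,\big|\{x:tw(|x|)>h\}\big|\,dh .\]
The guess~\eqref{eq:forster} thus overestimates the decay.
\smallskip
\item \emph{Multipolar law and crossover} (Theorem~\ref{th:multi}). For multipolar rates, $b=1$ and $a=1+\e$, uniformly in $\e\in[0,1]$ and $t\ge1$,
\[c\,t^{-\gamma}\exp\big(-C\e^{2-\frac ds}t^{\frac ds}\big)\le\rho(t)\le C\,t^{-\gamma}\exp\big(-c\,\e^{2-\frac ds}t^{\frac ds}\big).\]
The case $\e=0$ is the prediction~\eqref{eq:xi}.
\smallskip
\item \emph{Segregation} (Theorem~\ref{th:seg}). For multipolar rates and $a=b$, the survivors are essentially of one color on scales $\ell\ll\xi(t)$. On scales $\ell\gg\xi(t)$, the difference between the two colors keeps its initial value to leading order.
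\end{itemize}

\subsection{Tracer approach}
Adding one particle to the initial configuration changes the set of survivors at any later time by exactly one particle, the \emph{tracer}. Such tracers are a basic tool in the work of Bramson and Lebowitz~\cite{BL} on diffusing reactants; see also~\cite{CRS}. There the tracer is a random walk, and the difference between the two colors evolves linearly in the mean. Here the tracer jumps from one survivor to another, in an environment that is itself the object of study.

Two general estimates require no information on its motion. The first is a variance bound for the difference between the two colors. It yields the upper bound in~\eqref{eq:xi} through a differential inequality, in the manner of~\cite{BL}. The second compares exponential tilts of the law of the configuration with Poisson processes of modified intensities. It is the basis of the exact asymptotics.

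For the lower bound in~\eqref{eq:xi} we must show that the tracer stays within distance $O(\xi(t))$ of its origin. Bounding the range of a local perturbation and inserting the bound into a Poincar\'e inequality is the method of stabilization and action radii~\cite{PY,DG}. The difficulty here is that a cube of side $\xi(t)$ holds about $\xi(t)^{d/2}$ survivors, so the tracer could conceivably make very many long jumps. We count jumps according to the particle on which they land. Particles with a high reaction rate are exponentially rare, because rates only decrease in time and most such particles have already reacted. On the other particles the tracer has to wait.

The general estimates are collected in Section~\ref{sec:tracer} and applied in Section~\ref{sec:laws}. The infinite system is constructed in Appendix~\ref{sec:app}.

\subsection{Relation to diffusing reactants and to stable matchings}
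The closest rigorous results concern two other models. For particles that perform random walks and annihilate upon meeting, Bramson and Lebowitz~\cite{BL} proved that the density is of order $t^{-\min(d/4,1)}$ in the balanced case. They also bounded the minority density from both sides, up to constants in the exponent. Theorem~\ref{th:multi} is the counterpart of these results for immobile particles. In contrast with~\cite{BL}, there is no dimension above which the rate equation becomes correct.

If immobile pairs react in the deterministic order of their distances, one obtains the two-color stable matching of Holroyd, Pemantle, Peres and Schramm~\cite{HPPS}. This is formally the case $s=\infty$ of our model. They proved power-law bounds on the matching distance, with exponents that differ for $d\ge2$, and asked for the correct one. Our constants blow up as $s\uparrow\infty$, and we do not answer that question. Nor do we determine the decay for tunnelling rates at equal densities, or show that $t^\gamma\rho(t)$ converges.

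\subsection*{Notation}
\begin{itemize}
\item $B_r(x)$ is the closed ball of radius $r$ and $Q_\ell(x)$ the cube of side $\ell$ centered at $x$; we omit $x=0$;
\item $w(x)$ stands for $w(|x|)$, and $V(t):=\int_{\R^d}\min\{1,tw(x)\}\,dx$;
\item $\mu(f):=\int f\,d\mu$ for a measure $\mu$, and $H(\cdot|\cdot)$ is the relative entropy;
\item $c,C$ are positive constants, and $\lesssim$, $\gtrsim$, $\simeq$ denote inequalities up to such constants; their dependence is specified in each subsection of Section~\ref{sec:laws};
\item for the Mecke equation, the Poincar\'e inequality and the perturbation formula for Poisson processes we refer to~\cite[Chapters~4, 18 and~19]{LP}.
\end{itemize}

\section{Tracer approach to static annihilation}\label{sec:tracer}

Throughout the article, $w:(0,\infty)\to(0,\infty)$ is non-increasing and $\int_{|x|>1}w(x)\,dx<\infty$. In particular $V$ is finite, $V(0^+)=0$, and $V(t)\uparrow\infty$ as $t\uparrow\infty$.

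\subsection{The annihilation process}

\begin{defin}
A \emph{configuration} $\omega$ consists of red and blue points, together with a clock $T_{xy}>0$ for each red point $x$ and blue point $y$. Under $\p_{a,b}$, the red and blue points form independent Poisson processes with intensities $a$ and $b$. Given the points, the clocks are independent exponential variables with rates $w(x-y)$. At time $T_{xy}$ the particles $x$ and $y$ \emph{react}, that is, are removed, provided that both are still present.

We write $\tau_x$ for the lifetime of $x$ and $S_t$ for the set of survivors at time $t$. The counting measures of the red and blue survivors are $\Rc_t$ and $\Bc_t$, and the \emph{charge} is $\sigma_t:=\Rc_t-\Bc_t$. For constant intensities, $\rho(t)=\rho^{a,b}(t)$ is the intensity of $\Bc_t$.
\end{defin}

Our theorems concern the process on $\R^d$. We carry out all proofs on the torus $\T=\R^d/n\Z^d$, where $|\cdot|$ denotes the torus distance and where the intensities may be bounded functions of the position. It is understood that $n$ is large in terms of the times and lengths under consideration, and no constant depends on $n$. Proposition~\ref{prop:limit} then allows us to let $n\uparrow\infty$.

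On $\T$, given the points, $(S_t)_t$ is a finite Markov chain, whose filtration we denote by $(\F_t)_t$. The total charge is conserved, so that for constant intensities
\begin{equation}\label{eq:mean}
\E[\sigma_t(f)]=(a-b)\int f .
\end{equation}
The \emph{reaction rate} of a particle $y$ is $\lambda_t(y):=\sum_xw(x-y)$, where $x$ runs over the survivors of the other color. It is non-increasing in $t$. Whenever we add a particle to a configuration, it comes with fresh independent clocks, unless stated otherwise.

\begin{lem}\label{lem:surv}
\begin{enumerate}
\item[(i)] For $v\le u$, $\Lambda\ge0$ and $y\in S_v$,
\begin{equation}\label{eq:hot}
\p\big[y\in S_u,\ \lambda_u(y)>\Lambda\,\big|\,\F_v\big]\le e^{-\Lambda(u-v)},\qquad
\p\big[y\in S_u\,\big|\,\F_v\big]\ge e^{-\lambda_v(y)(u-v)} .
\end{equation}
\item[(ii)] Given $\omega$, a red particle added at $x$ survives up to time $u$ with probability
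\[p_u(x):=\exp\Big(-\sum_{y\ \mathrm{blue}}w(x-y)\min\{\tau_y,u\}\Big).\]
For constant intensities,
\begin{equation}\label{eq:tag}
\rho(t)=b\,\E\Big[\exp\Big(-\sum_{x\ \mathrm{red}}w(x)\min\{\tau_x,t\}\Big)\Big].
\end{equation}
\item[(iii)] Let $a$ be constant, let $D\subset\T$, and let $\hat\omega$ be obtained from $\omega$ by deleting the red particles in $D$ that survive up to time $u$. For all $X\ge0$,
\begin{equation}\label{eq:delete}
\E\big[X\,\one_{\Rc_u(D)=0}\big]=\E\Big[X(\hat\omega)\exp\Big(-a\int_Dp_u\Big)\Big].
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Given the points, $\one_{y\in S_u}\exp(\int_0^u\lambda_{v}(y)\,dv)$ is a martingale. Both bounds in~(i) follow since $\lambda_u(y)$ is non-increasing in $u$.

An added particle has no effect until it reacts. Hence a red particle added at $x$ survives up to time $u$ if and only if $T_{xy}>\min\{\tau_y,u\}$ for all blue $y$, with lifetimes computed in $\omega$. This gives $p_u(x)$. Exchanging colors and using the Mecke equation, we get~\eqref{eq:tag}.

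Likewise, deleting survivors does not change the reactions up to time $u$, so $\omega$ and $\hat\omega$ have the same function $p_u$. We decompose according to the number $k$ of deleted points and apply the multivariate Mecke equation. For $Y\ge0$ this gives
\[\E[Y(\hat\omega)]=\sum_{k\ge0}\frac1{k!}\,\E\Big[Y\,\one_{\Rc_u(D)=0}\Big(a\int_Dp_u\Big)^k\Big].\]
The choice $Y=X\exp(-a\int_Dp_u)$ yields~\eqref{eq:delete}.
\end{proof}

\subsection{Tracer and Poincar\'e inequality}
Add to $\omega$ a particle at $z$, with sign $+$ if it is red and $-$ if it is blue. We use primes for the resulting process and set $C_t:=S_t\cap S'_t$.

\begin{lem}\label{lem:tracer}
Whatever the clocks of the added particle, $S_t$ and $S_t'$ differ by a single particle $Y_t=Y^{z,\pm}_t$, with $Y_0=z$, and
\begin{equation}\label{eq:tracer}
\sigma_t'-\sigma_t=\pm\delta_{Y_t}.
\end{equation}
For fresh clocks, $(C_t,Y_t)_t$ is a Markov chain given the points. In this chain, the tracer $Y_t$ jumps to each $y\in C_t$ of the opposite color at rate $w(Y_t-y)$.
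\end{lem}

\begin{proof}
We go through the clocks in increasing order. Two common particles react in both processes. If the clock between $Y$ and a common particle $y$ rings, then both are removed from the process that contains $Y$, and $y$ remains in the other one. The tracer thus moves to $y$. It changes both its color and its process, so the sign in~\eqref{eq:tracer} is preserved. All other clocks have no effect.

The particles of $C_t\cup\{Y_t\}$ have coexisted in one of the two processes up to time~$t$. The history depends on their mutual clocks only through the fact that these exceed~$t$, and the Markov property follows from the lack of memory of the exponential law.
\end{proof}

We call a functional $G(\omega)$ \emph{increasing} if it does not decrease when a red particle is added and does not increase when a blue particle is added, whatever the new clocks. In that case $\E_{a,b}[G]$ is non-decreasing in $a$ and non-increasing in $b$. By~\eqref{eq:tracer}, the functionals $\Rc_t(f)$, $-\Bc_t(f)$ and $p_t(x)$ are increasing for $f\ge0$.

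\begin{prop}\label{prop:poinc}
For constant intensities $a=b$ and bounded functions $f,g$,
\begin{equation}\label{eq:poinc}
\E\big[(\sigma_t(f)-\sigma_0(g))^2\big]\le a\sum_\pm\int_\T\E\big[(f(Y_t^{z,\pm})-g(z))^2\big]\,dz .
\end{equation}
In particular, $\E[\sigma_t(Q_\ell)^2]\le2a\,\ell^d$.
\end{prop}

\begin{proof}
The variable $Z=\sigma_t(f)-\sigma_0(g)$ is centered by~\eqref{eq:mean}, and
\[\Var[Z]=\E\big[\Var[Z|\Bc_0]\big]+\Var\big[\E[Z|\Bc_0]\big].\]
Recall the Poincar\'e inequality $\Var[F]\le\int\E[(F(\eta+\delta_z)-F(\eta))^2]\,\nu(dz)$ for a Poisson process $\eta$ with intensity measure $\nu$. Given $\Bc_0$, the red points marked with their clocks form a Poisson process. By~\eqref{eq:tracer}, the first term is therefore bounded by the term with sign $+$ in~\eqref{eq:poinc}. For the second term we apply the Poincar\'e inequality to $\Bc_0$, followed by Jensen's inequality.

Finally, the law of $Y_t^{z,\pm}-z$ does not depend on $z$, whence $\int_\T\p[Y_t^{z,\pm}\in Q_\ell]\,dz=\ell^d$.
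\end{proof}

The variance bound forces the two colors to meet as long as the density is large.

\begin{prop}\label{prop:apriori}
Let $a=b$ be constant. For all $t,\ell>0$,
\begin{equation}\label{eq:apriori}
\rho(t)\le\max\Big\{\sqrt a\,\ell^{-\frac d2},\ \frac2{t\,\ell^d\,w(\sqrt d\,\ell)}\Big\},\qquad
\E\big[\Rc_t(Q_\ell)\Bc_t(Q_\ell)\big]\le\frac{2\,\ell^d\rho(t/2)}{t\,w(\sqrt d\,\ell)} .
\end{equation}
\end{prop}

\begin{proof}
We have $-\rho'(u)=|\T|^{-1}\E[\iint w(x-y)\,\Rc_u(dx)\Bc_u(dy)]$. Since
\[w(x-y)\ge w(\sqrt d\,\ell)\,\ell^{-d}\int_\T\one_{x,y\in Q_\ell(z)}\,dz,\]
translation invariance gives
\begin{equation}\label{eq:ode}
-\rho'(u)\ge w(\sqrt d\,\ell)\,\ell^{-d}\,\E\big[\Rc_u(Q_\ell)\Bc_u(Q_\ell)\big].
\end{equation}
The expectation is non-increasing in $u$, so the second bound follows by integrating over $[t/2,t]$.

Next, the identity $4xy=(x+y)^2-(x-y)^2$, Jensen's inequality and Proposition~\ref{prop:poinc} show that this expectation is at least $\rho(u)^2\ell^{2d}-\frac a2\ell^d$. If $\rho(t)^2\ge a\ell^{-d}$, then~\eqref{eq:ode} yields $(1/\rho)'\ge\frac12\ell^dw(\sqrt d\,\ell)$ on $(0,t)$. The first bound follows.
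\end{proof}

\subsection{Exponential tilts}
Let the intensities be constant, and set
\begin{equation}\label{eq:Psi}
\Psi(h):=a(1-e^{-h})+b(1-e^h),\qquad\text{so that}\qquad\log\E\big[e^{-\sigma_0(f)}\big]=-\int\Psi(f).
\end{equation}
Given $t$ and a function $0\le f\le\theta$, let $\p^f$ be the probability measure proportional to $e^{-\Rc_t(f)}\p_{a,b}$. The following comparison uses the birth-and-death coupling of Preston~\cite{Pr}; see also~\cite{GK}. We give the proof because the clocks are tilted along with the points.

\begin{prop}\label{prop:tilt}
Set $a':=ae^{-\theta}$ and $b':=be^\theta$. Every increasing functional $G$ of constant sign satisfies $\E^f[G]\ge\E_{a',b'}[G]$. Moreover,
\begin{align}
\log\E\big[e^{-\Rc_t(f)}\big]&\le-(a'-b')\int f,\label{eq:mgf1}\\
\log\E\big[e^{-\Rc_t(f)}\big]&\le-\int\Psi(f)+\E^f\big[\sigma_0(f)-\Rc_t(f)\big].\label{eq:mgf2}
\end{align}
\end{prop}

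\begin{proof}
Let $\Delta$ be the change of $-\Rc_t(f)$ caused by adding a particle. By~\eqref{eq:tracer}, $\Delta\in[-\theta,0]$ for a red particle and $\Delta\in[0,\theta]$ for a blue one.

We define two Markov processes on configurations, in an auxiliary time. In both, each point is deleted at rate~$1$, and new red and blue points with fresh clocks are proposed at rates $a\,dx$ and $b'\,dx$. The first process accepts a red proposal with probability $e^\Delta$ and a blue one with probability $e^{\Delta-\theta}$. The second accepts them with probabilities $e^{-\theta}$ and $1$. By the Mecke equation, these processes are reversible for $\p^f$ and $\p_{a',b'}$, respectively. They return to the empty configuration in finite mean time, hence converge to these laws in total variation.

Start both from the empty configuration, and use the same proposals, clocks, deletion times and uniform variables for acceptance. At all times, the first process contains every red point of the second, and the second contains every blue point of the first. This proves the comparison for bounded $G$, and in general by truncation.

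For the two inequalities we start from
\[\log\E\big[e^{-\Rc_t(f)}\big]=-\E^f[\Rc_t(f)]-H(\p^f|\p).\]
Since $H\ge0$ and $\E^f[\Rc_t(f)]\ge\E_{a',b'}[\Rc_t(f)]\ge\E_{a',b'}[\sigma_t(f)]$, we obtain~\eqref{eq:mgf1} from~\eqref{eq:mean}. The entropy inequality $-\E^f[\sigma_0(f)]-H(\p^f|\p)\le\log\E[e^{-\sigma_0(f)}]$ gives~\eqref{eq:mgf2}.
\end{proof}

\section{Decay laws}\label{sec:laws}

We first treat unequal densities for general rates, and then multipolar rates at and near equal densities. The table lists the outcome in the physical cases.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Rate}&\textbf{Densities}&\textbf{Minority density}\\
\hline
$e^{-r}$&$a>b$&$\exp\big(-(1+o(1))(\sqrt a-\sqrt b)^2|B_1|(\log t)^d\big)$\\
\hline
$r^{-s}$&$a>b$&$\exp\big(-(1+o(1))\kappa\,t^{d/s}\big)$, with $\kappa$ as in~\eqref{eq:kappa}\\
\hline
$r^{-s}$&$a=1+\e$, $b=1$&$\simeq t^{-\gamma}$ as long as $\e\le t^{-\gamma}$\\
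\hline
\end{tabular}
\end{center}
\medskip

\subsection{Unequal densities}
In this subsection, constants may depend on $d,a,b,w$ and on the parameter $\theta$ chosen in the proof.

\begin{theor}\label{th:exact}
Let $a>b>0$ and $\theta_*:=\frac12\log\frac ab$. As $t\uparrow\infty$, we have $-\log\rho(t)=(1+o(1))I(t)$, where
\[I(t):=\int_{\R^d}\Psi\big(\min\{tw(x),\theta_*\}\big)\,dx=\int_0^{\theta_*}\big(ae^{-h}-be^h\big)\,\big|\{x:tw(x)>h\}\big|\,dh .\]
\end{theor}

\begin{rem}
For $w(r)=e^{-r}$, the first line of the table follows from $\Psi(\theta_*)=(\sqrt a-\sqrt b)^2$. For $w(r)=r^{-s}$ we find $I(t)=\kappa\,t^{d/s}$, with
\begin{equation}\label{eq:kappa}
\kappa=|B_1|\int_0^{\theta_*}\big(ae^{-h}-be^h\big)\,h^{-\frac ds}\,dh .
\end{equation}
This is strictly smaller than F\"orster's constant $(a-b)|B_1|\Gamma(1-\frac ds)$, and the two agree in the limit $b\downarrow0$. For $b=1$ and $a=1+\e$ with $\e\downarrow0$, the constant $\kappa$ is of order $\e^{2-d/s}$ rather than $\e$. The reason is that the red excess around a blue particle is cheaply removed by a small fluctuation of both initial densities.
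\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
The function $\Psi$ is concave and increasing on $[0,\theta_*]$, with $\Psi(0)=0$. Hence $I(t)\simeq V(t)\uparrow\infty$. Let $r_t$ be the radius of the ball $D:=\{tw>\theta_*\}$. As $w$ is positive, $r_t\uparrow\infty$.

Let $g$ be either $\one_D$ or $\min\{tw,\theta\}$ with $\theta\le\theta_*$. Then $\int g\lesssim V(t)$, and the non-empty level sets of $g$ are balls of radius at least $r_t$. Integrating over the levels, we get
\begin{equation}\label{eq:folner}
\int_\T|g(x+z)-g(x)|\,dx\lesssim V(t)\min\{1,|z|/r_t\}.
\end{equation}
There are three steps: a rough upper bound, the sharp upper bound, and the lower bound.

\step1 For any constant intensities $a'>b'$, we show that there are $c,C$, depending on them, such that
\begin{equation}\label{eq:rough}
\rho^{a',b'}(v)\le Ce^{-cV(v)}\qquad\text{for all $v\le t$}.
\end{equation}
By~\eqref{eq:tag}, for any intensities,
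\begin{equation}\label{eq:tag2}
\rho(v)\le b\,\E\big[e^{-\Rc_v(f)}\big]\qquad\text{whenever $0\le f\le vw$}.
\end{equation}
Take $f=\vartheta\min\{1,vw\}$, where $\vartheta\in(0,1]$ is so small that $a'e^{-\vartheta}>b'e^\vartheta$. For $n$ large we have $\int_\T\min\{1,vw\}\ge V(v)-1$ for all $v\le t$. Then~\eqref{eq:rough} follows from~\eqref{eq:mgf1}.

\step2 Upper bound on $\rho(t)$.

\noindent
Fix $\theta<\theta_*$ and set $f:=\min\{tw,\theta\}$. The intensities $a'=ae^{-\theta}$ and $b'=be^\theta$ of Proposition~\ref{prop:tilt} then satisfy $a'>b'$. We estimate the last term in~\eqref{eq:mgf2}, starting from
\[\sigma_0(f)-\Rc_t(f)\le\sigma_0(f)-\sigma_t(f)\le\sum_{x\ \mathrm{red}}\sum_{y\ \mathrm{blue}}\one_{\{x,y\text{ react by time }t\}}\,(f(x)-f(y))_+ .\]
We apply the Mecke equation to the sum over $x$. Adding a red particle can only decrease the weight $e^{-\Rc_t(f)}$. An added red particle $x$ can react with $y$ by time $t$ only if $T_{xy}\le\min\{\tau_y,t\}$, where $\tau_y$ is computed without $x$. Given $\omega$, this has probability at most
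\[\min\big\{1,w(x-y)\min\{\tau_y,t\}\big\}=\int_0^t\one_{y\in S_v}\,k_v(x-y)\,dv,\qquad k_v:=w\,\one_{vw<1}.\]
We therefore obtain
\[\E^f\big[\sigma_0(f)-\Rc_t(f)\big]\le a\int_\T\int_0^t\E^f\Big[\int(f(x)-f(y))_+\,k_v(x-y)\,\Bc_v(dy)\Big]\,dv\,dx .\]
By Proposition~\ref{prop:tilt}, we may replace $\E^f$ by $\E_{a',b'}$ on the right-hand side. Using~\eqref{eq:rough} and~\eqref{eq:folner}, we deduce
\[\E^f\big[\sigma_0(f)-\Rc_t(f)\big]\lesssim V(t)\int_{\R^d}k(z)\min\{1,|z|/r_t\}\,dz,\qquad k:=\int_0^\infty k_v\,e^{-cV(v)}\,dv .\]
Since $\int_{\R^d}k_v=V'(v)$ for almost every $v$, the function $k$ is integrable. By dominated convergence, the right-hand side is $o(V(t))$, uniformly in $n$.

We combine this with~\eqref{eq:tag2} and~\eqref{eq:mgf2}, and let $n\uparrow\infty$. By concavity, $\int_{\R^d}\Psi(f)\ge\frac\theta{\theta_*}I(t)$. Hence
\[\log\rho(t)\le-\tfrac\theta{\theta_*}I(t)+o(V(t)),\]
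and it remains to let $\theta\uparrow\theta_*$.

\step3 Lower bound on $\rho(t)$.

\noindent
Now set $f:=\min\{tw,\theta_*\}$, and fix $u\le t$. The sum in~\eqref{eq:tag} is at most $u\Rc_0(w)+t\Rc_u(w)$. On the event $\Rc_u(D)=0$ we have $t\Rc_u(w)=\Rc_u(f)$. We apply~\eqref{eq:delete} to $X=\exp(-u\Rc_0(w)-\Rc_u(f))$, which satisfies $X(\hat\omega)\ge X(\omega)$, and find
\[\rho(t)\ge b\,\E\big[e^{-u\Rc_0(w)}e^{-W}\big],\qquad W:=\Rc_u(f)+a\int_Dp_u .\]
The weight $e^{-u\Rc_0(w)}$ has mean at least $e^{-aV(u)}$, and after normalization it lowers the red intensity to $ae^{-uw}$. As $W$ is increasing, we get
\[\rho(t)\ge b\,e^{-aV(u)}\,\E[e^{-W}].\]

Let $\tilde\p$ be the law with intensities $ae^{-f}$ and $be^f$. By~\eqref{eq:Psi}, its density with respect to $\p$ is $\exp(-\sigma_0(f)+\int\Psi(f))$. Jensen's inequality yields
\begin{equation}\label{eq:jensen}
\log\E[e^{-W}]\ge-\int_\T\Psi(f)-\tilde\E\big[W-\sigma_0(f)\big].
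\end{equation}
On $D$, both intensities of $\tilde\p$ equal $\sqrt{ab}$. Thus $\tilde\E[\sigma_0(D)]=0$, and the Mecke equation gives $a\,\tilde\E[\int_Dp_u]=e^{\theta_*}\tilde\E[\Rc_u(D)]$. Consequently,
\[\tilde\E\big[W-\sigma_0(f)\big]=J(f)+e^{\theta_*}J(\one_D),\qquad J(g):=\tilde\E\big[\sigma_u(g)-\sigma_0(g)\big]+\tilde\E[\Bc_u(g)].\]

We bound the two terms of $J(g)$ for $g=f$ and $g=\one_D$. Only pairs with $T_{xy}\le u$ contribute to the first one. By~\eqref{eq:folner}, it is at most
\[CV(t)\int_{\R^d}\min\{1,uw(z)\}\min\{1,|z|/r_t\}\,dz,\]
which is $o(V(t))$ for fixed $u$. For the second term, note that $ae^{-f}\ge\sqrt{ab}\ge be^f$ everywhere. By monotonicity we may compare with the process in which both intensities equal $\sqrt{ab}$. Proposition~\ref{prop:apriori} then gives $\tilde\E[\Bc_u(g)]\le\delta(u)V(t)$, with $\delta(u)\to0$ as $u\uparrow\infty$.

Inserting these bounds into~\eqref{eq:jensen} and letting $n\uparrow\infty$, we arrive at
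\[\log\rho(t)\ge\log b-aV(u)-I(t)-(C\delta(u)+o(1))V(t).\]
We conclude by letting $t\uparrow\infty$ and then $u\uparrow\infty$.
\end{proof}

\subsection{Multipolar rates}
In this subsection we assume that, for some $s>d$ and $K\ge1$,
\begin{equation}\label{eq:multi}
K^{-1}(1+r)^{-s}\le w(r)\le Kr^{-s}\qquad\text{for all $r>0$}.
\end{equation}
Constants depend only on $d,s,K$. We normalize $b=1$, which can be achieved by a dilation, and write $\rho_\e:=\rho^{1+\e,1}$. Recall $\gamma$ and $\xi=\xi(t)$ from~\eqref{eq:xi}, and note that
\[t^{-\gamma}=\xi^{-\frac d2},\qquad t^{1-\gamma}=\xi^{s-d},\qquad t^{1+\gamma}=\xi^s .\]

\begin{theor}\label{th:multi}
For all $\e\in[0,1]$ and $t\ge1$, with $M:=\e^{2-\frac ds}t^{\frac ds}$,
\[c\,t^{-\gamma}e^{-CM}\le\rho_\e(t)\le C\,t^{-\gamma}e^{-cM}.\]
\end{theor}

The next result shows that $\xi(t)$ is the size of the single-colored domains.

\begin{theor}\label{th:seg}
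Let $a=b=1$ and $t\ge1$.
\begin{enumerate}
\item[(i)] For $1\le\ell\le\xi$,
\[\E\big[\min\{\Rc_t(Q_\ell),\Bc_t(Q_\ell)\}\big]\lesssim(\ell/\xi)^{\frac{s-d}2}\,\E[\Bc_t(Q_\ell)].\]
\item[(ii)] For $\ell\ge\xi$,
\[\E\big[(\sigma_t(Q_\ell)-\sigma_0(Q_\ell))^2\big]\lesssim(\xi/\ell)^{1-\frac ds}\,\E[\sigma_0(Q_\ell)^2].\]
\end{enumerate}
\end{theor}

We first record what Proposition~\ref{prop:apriori} gives for $a=b=1$. Choosing $\ell=\xi$ if $t\ge1$, and using $\rho_0\le1$ otherwise, we find
\begin{equation}\label{eq:up0}
\rho_0(t)\lesssim t^{-\gamma}\qquad\text{for all $t>0$}.
\end{equation}
For $t\ge1$ and $1\le\ell\le\xi$, the second bound in~\eqref{eq:apriori} and Proposition~\ref{prop:poinc} then yield
\begin{equation}\label{eq:second}
\E\big[\Rc_t(Q_\ell)\Bc_t(Q_\ell)\big]\lesssim\ell^d(\ell/\xi)^s,\qquad\E\big[(\Rc_t+\Bc_t)(Q_\ell)^2\big]\lesssim\ell^d .
\end{equation}

Both theorems rest on the following bound on the range of the tracer. It allows for non-constant intensities, as needed for a change of measure below.

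\begin{prop}\label{prop:range}
Let $\e\in[0,1]$, assume that $1\le a(x),b(x)\le1+24\e$ for all $x$, and set $m(t):=\e+t^{-\gamma}$. Then the intensity of $S_t$ is bounded by $Cm(t)$, and for all $z$ and all $t,L>0$,
\[\p\Big[\sup_{v\le t}|Y_v^{z,\pm}-z|>L\Big]\lesssim\big(t\,m(t)\,L^{d-s}\big)^{\frac1s}.\]
\end{prop}

\begin{proof}
By monotonicity, the intensity of $\Rc_t$ is at most its value under $\p_{1+24\e,1}$. By~\eqref{eq:mean} and monotonicity again, this value is at most $24\e+\rho_0(t)$. The same holds for $\Bc_t$, and the first claim follows from~\eqref{eq:up0}.

Set $h(u):=u\,m(u)L^{d-s}$. For $u>0$ and $\delta\in(0,1)$, let $N_u(\delta)$ be the number of jumps of the tracer during $(u,2u]$ that start in $B_L(z)$ and are longer than $\delta L$. The main step is the bound
\begin{equation}\label{eq:count}
\E[N_u(\delta)]\lesssim\log\big(1+\delta^{-s}h(u)\big).
\end{equation}

\step1 Jumps that land in a prescribed set.

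\noindent
If $x\in B_L(z)$ and $|x-y|>\delta L$, then $L+|y-z|\le2L+|x-y|\le3|x-y|/\delta$. By~\eqref{eq:multi},
\[w(x-y)\lesssim\delta^{-s}(L+|y-z|)^{-s}.\]
After time $u$, the tracer only jumps to particles of $S_u$, the set of survivors of the process without the added particle. Let $U\subset S_u$ be $\F_u$-measurable. By Lemma~\ref{lem:tracer}, the expected number of jumps that are counted in $N_u(\delta)$ and land in $U$ is at most
\begin{equation}\label{eq:land}
Cu\,\delta^{-s}\,\E\Big[\sum_{y\in U}(L+|y-z|)^{-s}\Big].
\end{equation}
Set $\beta:=\delta^{-s}h(u)$. The choice $U=S_u$ gives $\E[N_u(\delta)]\lesssim\beta$, which proves~\eqref{eq:count} if $\beta\le1$.

\step2 Hot and cool particles.

\noindent
Given $A\ge0$, call $y\in S_u$ \emph{hot} if $\lambda_u(y)>A/u$, and \emph{cool} otherwise. We apply~\eqref{eq:hot} between the times $u/2$ and $u$. Since $m(u/2)\le2m(u)$,
\begin{equation}\label{eq:hotdens}
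\text{the intensity of hot particles is at most }Ce^{-A/2}m(u).
\end{equation}
By~\eqref{eq:land}, the expected number of counted jumps that land on a hot particle is thus at most $C\beta e^{-A/2}$.

At any time $v>u$ we have $C_v\subset S_u$. Hence, if the tracer sits on a cool particle $y$, its total jump rate is at most $\lambda_u(y)\le A/u$. The expected number of departures from cool particles during $(u,2u]$, of any length, is therefore at most $A$. Every landing on a cool particle during this interval, except possibly the last one, is followed by such a departure. Altogether,
\[\E[N_u(\delta)]\le1+A+C\beta e^{-A/2}.\]
For $\beta>1$, the choice $A=2\log\beta$ gives~\eqref{eq:count}.

\step3 Summation over scales.

\noindent
Suppose that the tracer leaves $B_L(z)$ by time $t$. Its jumps up to and including the first exit all start in $B_L(z)$, and their total length exceeds $L$. A jump of length $r$ is counted for a set of $\delta\in(0,1)$ of measure $\min\{1,r/L\}$. With $u_k:=2^{-k}t$, this implies
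\[\sum_{k\ge1}\int_0^1N_{u_k}(\delta)\,d\delta\ge1 .\]
Since $s>1$, the bound~\eqref{eq:count} yields
\[\int_0^1\E[N_u(\delta)]\,d\delta\lesssim h(u)^{\frac1s}\int_0^\infty\log(1+v^{-s})\,dv\lesssim h(u)^{\frac1s}.\]
Finally, $h(u_k)\le2^{-k(1-\gamma)}h(t)$ with $\gamma<1$, and the claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:multi}]
Note that $M=(\e t^\gamma)^{2-d/s}$. If $\e\le t^{-\gamma}$, then $M\le1$, and by monotonicity $\rho_\e(t)$ lies between its values at $\e=t^{-\gamma}$ and at $\e=0$. In view of~\eqref{eq:up0}, it suffices to treat the case $t^{-\gamma}\le\e\le1$. We then set $\ell:=(t/\e)^{1/s}$, so that
\[1\le\ell\le\xi,\qquad M=\e^2\ell^d=t\e\ell^{d-s}\ge1 .\]

\step1 Upper bound.

\noindent
Let $Q:=Q_\ell$, and let $E$ be the event $\Rc_t(Q)\le\frac12\e|Q|$. We use~\eqref{eq:mgf1} with $f=\theta\one_Q$ and $\theta=\e/16$. As $(1+\e)e^{-\theta}-e^\theta\ge\e-4\theta=\frac34\e$, we obtain
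\[\p[E]\le\exp\big(\tfrac12\theta\e|Q|-\tfrac34\theta\e|Q|\big)=e^{-M/64}.\]
By monotonicity, the bound~\eqref{eq:second} on the second moment of $\Bc_t(Q)$ remains valid for $\e>0$. Hence $\E[\Bc_t(Q)\one_E]\lesssim\ell^{d/2}e^{-M/128}$.

Outside $E$, every blue particle $y\in Q$ has $\lambda_t(y)>c\,\e\ell^{d-s}=cM/t$. Applying~\eqref{eq:hot} between the times $t/2$ and $t$, we get $\E[\Bc_t(Q)\one_{E^c}]\le e^{-cM/2}\rho_0(t/2)|Q|$. Therefore,
\[\rho_\e(t)\lesssim\ell^{-\frac d2}e^{-M/128}+t^{-\gamma}e^{-cM/2}.\]
The upper bound follows since $\ell^{-d/2}\le\e=t^{-\gamma}M^{s/(2s-d)}$.

\step2 A local blue excess persists up to time $u:=t/M$.

\noindent
We have $\e u=\ell^{s-d}$ and $\e u^\gamma=(\e t^\gamma)^{1-d/s}\ge1$. Thus $m(u)\le2\e$ and $u\,m(u)\le2\ell^{s-d}$. By Proposition~\ref{prop:range}, there is a constant $K_0$ such that
\[\p\big[|Y_u^{z,-}-z|>K_0\ell\big]\le\tfrac14\]
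for all $z$ and all intensities allowed in that proposition. Now let $Q:=Q_{K_1\ell}$. We fix the constant $K_1$ so large that two thirds of the volume of $Q$ lie at distance more than $K_0\ell$ from its complement.

Denote by $\p_\eta$ the law with red intensity $1+\e$ and blue intensity $1+\eta\one_Q$. The perturbation formula for the blue Poisson process and~\eqref{eq:tracer} give, for $0\le\eta\le4\e$,
\[\frac d{d\eta}\E_\eta[\sigma_u(Q)]=-\int_Q\p_\eta\big[Y_u^{z,-}\in Q\big]\,dz\le-\tfrac12|Q| .\]
Since $\E_0[\sigma_u(Q)]=\e|Q|$, we deduce $\E_{4\e}[\Bc_u(Q)]\ge-\E_{4\e}[\sigma_u(Q)]\ge\e|Q|$.

Let $G$ be the number of blue particles $y\in S_u\cap Q$ with $\lambda_u(y)\le A/u$. By~\eqref{eq:hotdens}, a large enough constant $A$ ensures that
\begin{equation}\label{eq:G}
\E_{4\e}[G]\ge\tfrac12\e|Q| .
\end{equation}

\step3 Lower bound.

\noindent
The density of $\p_\eta$ with respect to $\p_0$ is $Z_\eta=(1+\eta)^{\Bc_0(Q)}e^{-\eta|Q|}$. In particular,
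\[Z_{4\e}^2=e^{16\e^2|Q|}Z_{\eta'},\qquad\eta':=8\e+16\e^2\le24\e .\]
Proposition~\ref{prop:range} gives $\E_{\eta'}[G]\lesssim\e|Q|$, and we have $\e^2|Q|=K_1^dM$. By the Cauchy--Schwarz inequality,
\[\E_{4\e}[G]^2\le\E_0[G]\,\E_0[GZ_{4\e}^2]\lesssim\E_0[G]\,e^{CM}\e|Q| .\]
Together with~\eqref{eq:G}, this yields $\E_0[G]\gtrsim\e|Q|e^{-CM}$.

By~\eqref{eq:hot}, each particle counted in $G$ survives up to time $t$ with conditional probability at least $e^{-At/u}=e^{-AM}$. Hence $\rho_\e(t)\gtrsim\e\,e^{-(C+A)M}$, and we conclude since $\e\ge t^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:seg}]
By~\eqref{eq:second} and $\min\{x,y\}\le\sqrt{xy}$, the left-hand side in~(i) is at most $C\ell^{d/2}(\ell/\xi)^{s/2}$. By Theorem~\ref{th:multi}, $\E[\Bc_t(Q_\ell)]\gtrsim\ell^d\xi^{-d/2}$. This proves~(i).

For~(ii), we apply~\eqref{eq:poinc} with $f=g=\one_{Q_\ell}$. The law of $Y_t^{z,\pm}-z$ does not depend on $z$, and the symmetric difference of $Q_\ell$ and $Q_\ell(y)$ has volume at most $C\ell^d\min\{1,|y|/\ell\}$. Proposition~\ref{prop:range} with $\e=0$ reads $\p[|Y_t^{0,\pm}|>L]\lesssim(\xi/L)^{1-d/s}$. Therefore,
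\[\E\big[(\sigma_t(Q_\ell)-\sigma_0(Q_\ell))^2\big]\lesssim\ell^d\sum_\pm\int_0^1\p\big[|Y_t^{0,\pm}|>\delta\ell\big]\,d\delta\lesssim\ell^d(\xi/\ell)^{1-\frac ds},\]
while $\E[\sigma_0(Q_\ell)^2]=2\ell^d$.
\end{proof}

\appendix
\section{Construction of the infinite system}\label{sec:app}

The construction relies on the usual absence of infinite descending chains, cf.~\cite{HM,HPPS}.

\begin{prop}\label{prop:limit}
For constant intensities $a\ge b$, the process on $\R^d$ is almost surely well defined. For each $t$ and each bounded Borel set $U$, the vector $(\Rc_0(U),\Bc_0(U),\Rc_t(U),\Bc_t(U))$ on the torus converges as $n\uparrow\infty$, in law and with all moments, to the corresponding vector on $\R^d$.
\end{prop}

\begin{proof}
Almost surely, the clocks are distinct and each particle has finitely many clocks below $t$. Call $x_0,\dots,x_k$ a descending chain if these are distinct particles of alternating colors, $x_0\in U$, and the clocks of consecutive pairs are at most $t$ and decrease along the chain. By the Mecke equation and symmetry in the $k$ increments, the expected number of such chains is at most $2a|U|(aV(t))^k/k!$. This is summable in $k$, so the set $N$ of particles on descending chains is almost surely finite.

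A pair reacts if and only if no pair with a smaller clock that shares a particle with it does. Start this recursion from the pairs with clock at most $t$ that have a particle in $U$. By erasing loops, we see that it only visits particles of $N$. It thus terminates and determines the reactions in $U$ up to time $t$.

Write $T_{xy}=E_{xy}/w(x-y)$ with standard exponential variables $E_{xy}$. We realize the process on the torus with the particles in $Q_n$ and the same variables $E_{xy}$. For $x\in B_L$, the torus distance from $x$ to $y\in Q_n$ differs from the Euclidean one only if it is at least $\frac n2-L$. In either geometry, the expected number of pairs with a particle in $B_L$, length at least $\frac n2-L$ and clock at most $t$ is bounded by
\[2a^2t\,|B_L|\int_{|z|\ge\frac n2-L}w(z)\,dz,\]
which tends to $0$ as $n\uparrow\infty$. If there is no such pair, $N\subset B_L$ and $n>4L$, then the two recursions coincide. Letting $n\uparrow\infty$ and then $L\uparrow\infty$, we obtain convergence in probability. The moments converge because all four variables are bounded by the initial number of particles in $U$.
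\end{proof}

\end{document}
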